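\documentclass[a4paper,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\begin{document}

\title{Sharp range of the reheating equation of state after ACT inflation\\ in Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reheating equations of state can be sustained in scalar-Einstein-Gauss-Bonnet (GB) gravity, and which of them agree with the ACT-DR6+Planck18+BAO data. For every non-negative potential and every GB coupling function, the absence of ghost and gradient instabilities implies that the e-fold averaged equation of state obeys $\bar w\le 1+2\sqrt2/3\simeq1.943$, up to an explicit boundary term. The constant is optimal. For each $-1/3<w_\mathrm{eff}<1+2\sqrt2/3$ we construct a smooth history, free of both instabilities, that runs from inflation with exponential potential and coupling, through a stage with this $w_\mathrm{eff}$, into the radiation era. At leading order in slow roll it gives $n_s=0.9743$ and $r<0.031$. The previously reported window $1/3<w_\mathrm{eff}<1$ is thus enlarged on both sides, and matter-like reheating is allowed. An exact conservation law shows that the power law reheating solutions are attractors for $w_\mathrm{eff}<1$ and repellers for $w_\mathrm{eff}>1$.
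\end{abstract}

\maketitle

\section{Introduction}\label{SecI}

The sixth data release of the Atacama Cosmology Telescope (ACT), taken together with Planck and baryon acoustic oscillation (BAO) measurements, gives $n_s=0.9743\pm0.0034$ for the scalar spectral index. With B-mode data it also gives $r<0.038$ for the tensor-to-scalar ratio \cite{ACT1,ACT2}. This index is higher than the Planck value \cite{Planck}. In plateau models a higher index needs more inflationary e-folds, which in turn calls for a stiff equation of state (EoS) parameter $w_\mathrm{eff}$ during reheating \cite{Drees,Haque,DelGrosso}. Since $w_\mathrm{eff}$ also sets the slope of the primordial gravitational wave (GW) spectrum, it matters which values a theory of gravity permits.

For scalar-Einstein-Gauss-Bonnet (GB) gravity this problem was addressed by Odintsov and Paul \cite{OP25}, whose paper is our starting point. They use an exponential potential and an exponential coupling with fixed slopes, and find that the ACT data leave the window $1/3<w_\mathrm{eff}<1$. In an earlier study of the same model they reported dynamically stable reheating up to $w_\mathrm{eff}=1.56$ \cite{OP23}. More recent GB analyses take the reheating EoS as an input parameter \cite{Yogesh,Seid}, or check stability along the trajectory of one particular model \cite{Manu}. We know of no earlier bound on the reheating EoS that holds for arbitrary potential and coupling. We therefore ask two questions:
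\begin{itemize}
\item How stiff can reheating be in any scalar-Einstein-GB theory that is free of ghost and gradient instabilities?
\item Which part of this range is compatible with the ACT data?
\end{itemize}
For non-negative potentials the first answer is $1+2\sqrt2/3$, see Eq.~(\ref{main}). The second answer is the whole range, even when inflation is driven by the exponential functions of Ref.~\cite{OP25}, see Eq.~(\ref{window}). We treat the background exactly. The slow roll approximation enters only through the spectra at the CMB scale.

Several of our tools come from earlier work. Ghost and gradient conditions were used to constrain GB cosmologies in Refs.~\cite{Calcagni,GOT,Hikmawan}. The idea of integrating a gradient condition along a whole history is familiar from the no-go theorems for non-singular cosmologies \cite{LMR,Kob}, although our monotone quantity is a different one. The power law solutions and the reconstruction method are those of Refs.~\cite{NOS,NOSami}. It is also known, for other models, that a GB coupling can obstruct the end of inflation \cite{vdB} and spoil the standard slow roll approximation \cite{Rudenko}.

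\section{The model}\label{sec-model}

In units $8\pi G=1$ the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2-V(\phi)+\frac12\xi(\phi)\mathcal G\right]+S_\mathrm{fluid}\,,
\end{equation}
where $\mathcal G$ is the GB invariant and the minimally coupled fluid has density $\rho$ and pressure $P$. We treat this as an exact classical theory. On a spatially flat FLRW background,
\begin{align}
3H^2(1+4\dot\xi H)&=\tfrac12\dot\phi^2+V+\rho\,,\label{F1}\\
-2\dot H&=\dot\phi^2+4\ddot\xi H^2+4\dot\xi H(2\dot H-H^2)+\rho+P\,,\label{F2}\\
0&=\ddot\phi+(3H+\Gamma)\dot\phi+V_{,\phi}-12\xi_{,\phi}H^2(H^2+\dot H)\,.\label{F3}
\end{align}
The width $\Gamma(\phi)\geq0$ transfers energy to the fluid, $\dot\rho+3H(\rho+P)=\Gamma\dot\phi^2$. Throughout we assume
\begin{equation}
H>0\,,\qquad V\ge0\,,\qquad \rho\ge0\,,\qquad P\le\rho\,.\label{assume}
\end{equation}
Some condition on $V$ is needed, since negative potentials allow an arbitrarily stiff EoS already in Einstein gravity.

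A prime will denote $d/dN$ with $N=\ln a$. We define
\begin{equation}
\epsilon=-\frac{H'}{H}=\frac32(1+w)\,,\quad u=4\dot\xi H\,,\quad F=1+u\,,\quad D=\frac uF\,,\quad K=\frac{\dot\phi^2}{FH^2}\,,\quad M=\frac{\rho+P}{FH^2}\,.
\end{equation}
In the notation of Ref.~\cite{OP25}, $u=-\delta_0$. For $F>0$ we have $D<1$, and Eq.~(\ref{F1}) reads $K+2(V+\rho)/(FH^2)=6$. With (\ref{assume}) this gives
\begin{equation}
0\le K\le6\,,\qquad K+M\le6\,.\label{KM}
\end{equation}
Since $4\ddot\xi=u'+\epsilon u$, Eq.~(\ref{F2}) takes the two equivalent forms
\begin{equation}
u'=u+(2+u)\epsilon-F(K+M)\,,\qquad \frac{F'}{F}=\frac{D'}{1-D}=D+(2-D)\epsilon-K-M\,.\label{Ray}
\end{equation}

The theory belongs to the Horndeski class \cite{KYY}, whose stability conditions in the presence of perfect fluids were derived in Ref.~\cite{DT}. Tensor modes have a kinetic coefficient proportional to $w_1$ and speed $c_T^2=w_4/w_1$. The scalar mode has kinetic coefficient $Q_s$ and speed $c_s$ given by
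\begin{equation}
Q_s=\frac{w_1(4w_1w_3+9w_2^2)}{3w_2^2}\,,\qquad Q_sc_s^2=\frac1a\frac{d}{dt}\left(\frac{2aw_1^2}{w_2}\right)-w_4-\frac{2w_1^2}{w_2^2}(\rho+P)\,.
\end{equation}
For the present action,
\begin{equation}
w_1=F\,,\qquad w_2=HF(2+D)\,,\qquad w_3=\tfrac32\dot\phi^2-9H^2(1+2u)\,,\qquad w_4=1+4\ddot\xi\,.
\end{equation}
The terms containing $\Gamma$ are of lower derivative order and do not change the speeds. Substitution gives $Q_s=F(2K+3D^2)/(2+D)^2$ and
\[
(2K+3D^2)c_s^2=2(1+\epsilon)(2+D)+2(1+2D)F'/F-(2+D)^2c_T^2-2M\,.
\]
Using Eq.~(\ref{Ray}) we arrive at
\begin{equation}
c_T^2=1+2\epsilon-K-M\,,\qquad c_s^2=\frac{2K+D^2(K+M+3-6\epsilon)}{2K+3D^2}\,.\label{speeds}
\end{equation}
For $M=0$ these agree with the expressions of Ref.~\cite{HN} used in Ref.~\cite{OP25}. We call a solution \emph{healthy} if $F>0$, $c_T^2\ge0$ and $c_s^2\ge0$. Neither $V(\phi)$ nor $\xi(\phi)$ appears explicitly in Eqs.~(\ref{KM}), (\ref{Ray}) and (\ref{speeds}), which is what makes a model independent bound possible.

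\section{Inflationary era}\label{sec-inf}

During inflation we set $\rho=\Gamma=0$ and, following Ref.~\cite{OP25},
\begin{equation}
V=V_0e^{-\lambda\phi}\,,\qquad \xi=\xi_0e^{-\eta\phi}\,.\label{exp}
\end{equation}
Write $b=-\lambda$ and introduce
\begin{equation}
p=-\phi'\,,\qquad z=4\eta\xi H^2\,,\qquad v=\frac V{H^2}=3+3u-\frac{p^2}2\,,\qquad x=\frac43\eta\xi V=\frac{zv}3\,,
\end{equation}
so that $u=zp$. These definitions and Eq.~(\ref{F3}) give
\begin{equation}
z'=z(\eta p-2\epsilon)\,,\qquad p'=-(3-\epsilon)p+bv+3z(1-\epsilon)\,,\qquad x'=(\eta-b)px\,.\label{sys}
\end{equation}
Inserting $u'=z'p+zp'$ in Eq.~(\ref{Ray}) closes the system:
\begin{equation}
\epsilon=\frac{(p-z)(p-3z)+\eta up+bzv}{2+2u+3z^2}\,.\label{eps}
\end{equation}
From Eqs.~(\ref{sys}) and (\ref{Ray}) we have $(z-p)'=-(3-\epsilon)(z-p)+\eta u-bv$ and $u'=u+(2+u)\epsilon-p^2$. Adding $b/2$ times the second relation to the first yields the exact identity
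\begin{equation}
Y'=-(3-\epsilon)Y+(\eta-b)u\,,\qquad Y\equiv z-p+b\left(1+\frac u2\right).\label{Y}
\end{equation}
So far the parameters are arbitrary. In the rest of this section we take
\begin{equation}
V_0,\ \xi_0>0\,,\qquad 0<\eta\le1\,,\qquad 0<b\le\eta/20\,,\label{range}
\end{equation}
which includes the values $\eta=1$ and $\lambda=-0.008,\,-0.005$ of Ref.~\cite{OP25}.

The point $(z,p)=(0,b)$ describes power law inflation. It is a saddle with eigenvalues $b(\eta-b)$ and $-(3-b^2/2)$. The \emph{inflationary solution} is the branch $z>0$ of its unstable manifold, which is the exact counterpart of the slow roll trajectory. On it $v>0$. Also $p>0$, because $p'=6(b+z)/(2+3z^2)>0$ at $p=0$.

Equation (\ref{Y}) says that $(a^3HY)'=(\eta-b)a^3Hu>0$. As $a^3HY\to0$ in the far past, $Y$ is positive at all times:
\begin{equation}
p<z+b\left(1+\frac u2\right),\qquad p^2<u+bp\left(1+\frac u2\right).\label{A}
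\end{equation}
The product $(p-z)(p-3z)$ is negative only for $z<p<3z$, where it exceeds $-2z(p-z)>-bz(2+u)$. Therefore
\begin{equation}
\epsilon>\frac{\eta up+bz(1+2u-p^2/2)}{2+2u+3z^2}\,.\label{B}
\end{equation}

\subsection*{Evolution up to $\delta_0=-1$}

References \cite{OP25,OP23} end the exponential stage at $u=1$. We do the same and label this instant by `f'. While $u\le1$, Eq.~(\ref{A}) gives
\begin{equation}
p<1.04\,,\qquad p^2<u+0.08\,\eta\,,\qquad 2.96<v<6\,,\qquad K<1\,,\label{small}
\end{equation}
and then Eq.~(\ref{B}) gives $\epsilon>0$. By Eq.~(\ref{eps}), the inequality $\epsilon<1/2$ is equivalent to
\[
2p^2+3z^2+2\eta up+2bzv<2+10u\,.
\]
If $z\le2p$, then $z^2\le2u\le2$ and the left side is below $10.08u+1.01$, so that $\epsilon<1/2$. The condition $z<2p$ holds initially. It is preserved, since on $z=2p$ we have $(2p-z)'=z(3-3\epsilon-\eta p)+2bv>0$. Hence $0<\epsilon<1/2$ as long as $u\le1$, and both speeds in Eq.~(\ref{speeds}) are strictly positive.

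In this regime $x<2z<4p$, so $x'>(\eta-b)x^2/4$, while $x<2\sqrt2$. The solution must therefore reach $u=1$ at finite $N$. There $u'=1+3\epsilon-p^2$ is positive. This is clear for $p\le1$. For $p>1$ we have $z<1$, so Eq.~(\ref{B}) gives $3\epsilon>3\eta/7>p^2-1$. The crossing is thus transversal, and all quantities at `f' depend continuously on $b$. From $z_\mathrm f=1/p_\mathrm f$ and Eq.~(\ref{small}) we also obtain
\begin{equation}
1.74<x_\mathrm f<2.83\,.\label{xf}
\end{equation}
Thus the exact solution is healthy up to $\delta_0=-1$, but the expansion is still accelerating at that instant.

\subsection*{Absence of a healthy exit for pure exponentials}

One might try to keep the functions (\ref{exp}) until $\epsilon=1$. To see that this fails, put $q=z-p$ and consider the open set $\mathcal R=\{\eta p<3\}\cup\{zq>1\}$, in which the solution starts. Suppose that $\epsilon\le1$, and note that $\eta p\le3$ implies $bp\le0.15$.

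(i) On $\eta p=3$, $zq\le1$ we have $p\ge3$, and Eq.~(\ref{A}) gives $z>0.91p$. Hence $q<0.37$, $z<1.13p$, $u>8.19$ and $bv<3b(1+u)<0.57p$. As $z^2\le1+u$, Eq.~(\ref{B}) gives $\epsilon>3u/(5+5u)>0.53$. It follows that
\[
p'=-2\epsilon p+3q(1-\epsilon)+bv<(-1.06+0.18+0.57)\,p<0\,.
\]

(ii) On $zq=1$, $\eta p\ge3$ we have $\eta z>3$, $u>9$ and $bv<\eta u/6$. It follows that
\[
(zq)'=\eta p-3-\epsilon+z(\eta u-bv)>0\,.
\]

These two pieces form the boundary of $\mathcal R$, so the solution stays in $\mathcal R$ while $\epsilon\le1$. In the part of $\mathcal R$ with $zq\le1$ we have $z\le p+1$ and $bz<0.2$. There
\[
p^2+\eta up+bzv<(1.075u+0.15)+3u+0.6(1+u)<2+6u\,,
\]
which by Eq.~(\ref{eps}) means $\epsilon<1$. If $\epsilon$ ever reaches $1$, it must therefore first do so at a point with $zq>1$. At such a point $z^2>F$, that is $K<D^2$, and
\begin{equation}
(2K+3D^2)c_s^2=K(2+D^2)-3D^2<D^2(D^2-1)<0\,.
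\end{equation}
Thus, in the whole range (\ref{range}), the inflationary solution cannot stop accelerating without first developing a gradient instability. The exit has to come from a change in the form of $V$ and $\xi$, and the stability of that junction has to be checked. We do this in Sec.~\ref{sec-reh}.

\subsection*{Cosmological phenomenology}

Let `i' label the horizon exit of the mode $k=0.05\,\mathrm{Mpc}^{-1}$. At leading order in slow roll \cite{GS,OP23},
\begin{equation}
n_s=1-b^2-(2\eta-b)x_\mathrm i\,,\qquad r=8(x_\mathrm i+b)^2\,,\qquad H_\mathrm i^2=\frac{\pi^2}2A_sr\,.\label{obs}
\end{equation}
We set $\eta=1$ and leave $b\in(0,0.05]$ free. The ACT central value $n_s=0.9743$ is obtained for
\begin{equation}
x_\mathrm i=\frac{0.0257-b^2}{2-b}\,,\qquad\text{which gives}\qquad 1.32\times10^{-3}<r<0.0307\,.\label{xi}
\end{equation}
The amplitude $A_s=2.1\times10^{-9}$ is fixed by the rescaling $(V,\xi)\to(cV,\xi/c)$, which leaves Eqs.~(\ref{sys}) unchanged. Every member of this one parameter family therefore fits the inflationary data.

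The members differ in the number $N_\mathrm f$ of e-folds between `i' and `f'. Slow roll fails near `f', so we bound $N_\mathrm f$ from the exact equations. With $\sigma=x+b$, Eq.~(\ref{sys}) gives $[\ln(x/\sigma)]'=b(1-b)p/\sigma$. Hence
\begin{equation}
N_\mathrm f=N_\mathrm{sr}+\int_\mathrm i^\mathrm f\frac{\sigma-p}{\sigma}\,dN\,,\qquad N_\mathrm{sr}=\frac1{b(1-b)}\ln\frac{1+b/x_\mathrm i}{1+b/x_\mathrm f}\,.
\end{equation}
Here $\sigma-p=Y+u(z-p/6-b/2)$, which by Eq.~(\ref{A}) lies between $-\frac34bu$ and $Y+uz$. Since $u\,dN=3\,dx/[(1-b)v]$ and $v>2.96$,
\[
J\equiv\int_{-\infty}^\mathrm f\frac u\sigma\,dN<\frac{1.02}{1-b}\ln\left(1+\frac{x_\mathrm f}b\right),\qquad \int_{-\infty}^\mathrm f\frac{uz}\sigma\,dN<\frac{1.03\,x_\mathrm f}{1-b}\,.
\]
Moreover, Eq.~(\ref{Y}) together with $\epsilon<1/2$ and $\sigma'>0$ gives $(Y/\sigma)'\le-\frac52Y/\sigma+(1-b)u/\sigma$. Integrating, $\int_{-\infty}^\mathrm f(Y/\sigma)dN\le\frac25(1-b)J$. With Eq.~(\ref{xf}) we conclude that
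\begin{equation}
-\frac34bJ<N_\mathrm f-N_\mathrm{sr}<0.41\ln\left(1+\frac{2.83}b\right)+\frac{2.92}{1-b}\,.
\end{equation}
As $b\to0$ we have $bJ\to0$ and $N_\mathrm{sr}=1/x_\mathrm i-1/x_\mathrm f+O(b)$. At $b=0.05$ we have $N_\mathrm{sr}<34.73$. Thus $N_\mathrm f$ is a continuous function of $b$ with
\begin{equation}
N_\mathrm f>77.2\quad\text{for small }b\,,\qquad N_\mathrm f<39.5\quad\text{for }b=0.05\,.\label{Nrange}
\end{equation}
The interval $N_\mathrm f=[55,65]$ of Ref.~\cite{OP25} is therefore a consequence of fixing $\lambda$, and is not required by the data.

\section{Reheating era and the influence of ACT-DR6}\label{sec-reh}

\subsection*{Upper bound on the equation of state}

Let $V$ and $\xi$ now be arbitrary, and consider any healthy solution that obeys (\ref{assume}). The field may roll or oscillate, and the fluid may be present. Equations (\ref{Ray}) and (\ref{KM}) give
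\begin{equation}
-\frac{d}{dN}\ln\big[(2+u)H\big]=\frac{F(K+M)-u}{2+u}\le\frac{6+5u}{2+u}\,.\label{I1}
\end{equation}
On the other hand, $c_s^2\ge0$ and Eq.~(\ref{KM}) imply $6\epsilon D^2\le12+9D^2$. For $u>0$ this is
\begin{equation}
\epsilon\le\frac32+2\left(1+\frac1u\right)^2.\label{I2}
\end{equation}
The right side of (\ref{I1}) increases with $u$ on $u>-1$, and that of (\ref{I2}) decreases on $u>0$. They take the common value $\epsilon_c$ at $u=u_c$, where
\begin{equation}
u_c=2+2\sqrt2\,,\qquad D_c=\frac{u_c}{1+u_c}=2\sqrt2-2\,,\qquad \epsilon_c=3+\sqrt2\,.
\end{equation}
This suggests considering the locally Lipschitz function
\begin{equation}
W=a^{\epsilon_c}H\,\big[2+\min(u,u_c)\big]\,.
\end{equation}
Where $u<u_c$, Eq.~(\ref{I1}) gives $(\ln W)'\ge0$. On the set $u\ge u_c$ the bracket has zero derivative almost everywhere, so $(\ln W)'=\epsilon_c-\epsilon\ge0$ there by Eq.~(\ref{I2}). Hence $W$ never decreases.

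The average $\bar w$ of $w$ over an interval $\Delta N=N_2-N_1$ satisfies $\ln(H_1/H_2)=\frac32(1+\bar w)\Delta N$. The inequality $W_1\le W_2$ is then our main bound,
\begin{equation}
\boxed{\ \bar w\le w_c+\frac{2}{3\Delta N}\ln\frac{2+\min(u_2,u_c)}{2+\min(u_1,u_c)}\,,\qquad w_c=1+\frac{2\sqrt2}3\simeq1.943\,.\ }\label{main}
\end{equation}
If reheating starts with $u_1\ge0$ and ends with the GB term switched off, $u_2=0$, then $\bar w\le w_c$ with no correction. In every case the logarithm is below $\ln(4+2\sqrt2)$, because $u>-1$. A stage with $\bar w>w_c$ therefore lasts less than $1.29/(\bar w-w_c)$ e-folds. An averaged statement is the natural one here, since Eq.~(\ref{speeds}) puts no upper limit on the instantaneous $\epsilon$ at $u=0$.

Two refinements follow at once. If $u\le U\le u_c$ throughout, Eq.~(\ref{I1}) alone gives (\ref{main}) with $w_c$ replaced by $1+4U/(6+3U)$, which tends to the Einstein value $1$ as $U\to0$. Furthermore, Eqs.~(\ref{KM}) and (\ref{speeds}) give at every instant
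\begin{equation}
w\le\frac{2+c_T^2}3\,.\label{cT}
\end{equation}
Thus $w>1$ is possible only while tensor modes propagate faster than light.

\subsection*{Attractors and repellers}

The reheating functions of Refs.~\cite{OP25,OP23} are
\begin{equation}
V_\mathrm R=V_1e^{2(\phi-\phi_\mathrm s)/\phi_0}\,,\qquad \xi_\mathrm R=\xi_1e^{-2(\phi-\phi_\mathrm s)/\phi_0}\,,\label{rehpot}
\end{equation}
and we take $V_1>0$. They are of the form (\ref{exp}) with $b=\eta=2/\phi_0$. With no fluid present, $x$ is then constant and Eq.~(\ref{Y}) becomes a conservation law:
\begin{equation}
a^3HY=\mathrm{const}\,,\qquad Y'=\tfrac32(w-1)Y\,.\label{charge}
\end{equation}
A power law solution with $w=w_\mathrm{eff}>-1$ and $F>0$ is a fixed point of (\ref{sys}) with $bp=2\epsilon$. At this point $pY=u-p^2+(2+u)\epsilon=u'=0$, so $Y=0$.

Neighbouring solutions of the same theory lie on the curve $zv=3x$ in the $(z,p)$ plane. This curve is smooth, because the gradient $(v+3u,\ z(3z-p))$ of $zv$ cannot vanish for $v>0$. On it the zero of $Y$ is isolated. Indeed, $Y=0$ means $z=(p-b)/(1+bp/2)$, and then $zv$ is a non-constant rational function of $p$. So $|Y|$ measures the distance from the fixed point, and Eq.~(\ref{charge}) shows that
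\begin{equation}
\text{the power law solution attracts if } w_\mathrm{eff}<1 \text{ and repels if } w_\mathrm{eff}>1\,.\label{attr}
\end{equation}
This disagrees with the dynamical stability up to $w_\mathrm{eff}=1.56$ reported in Ref.~\cite{OP23}.

The curvature perturbation $\zeta$ gives an independent check, valid for arbitrary $V$ and $\xi$. Without the fluid, its long wavelength limit obeys $a^3HQ_s\zeta'=\mathrm{const}$. Over an interval with $Q_s>0$ the non-constant mode $\zeta'$ is thus multiplied by $(Q_{s1}/Q_{s2})\exp[\frac32(\bar w-1)\Delta N]$, and the threshold is again $\bar w=1$.

\subsection*{Healthy histories for every $w_\mathrm{eff}<w_c$}

We use reconstruction \cite{NOSami}, with a radiation fluid. Let $\Omega=\rho/(3FH^2)$, so that $M=4\Omega$. Given smooth functions $D(N)<1$, $K(N)>0$ and $\Omega(N)$, Eq.~(\ref{Ray}) determines $\epsilon$ and hence $H$. We then define
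\begin{equation}
\phi'=-\sqrt{FK}\,,\qquad V=3FH^2\left(1-\frac K6-\Omega\right),\qquad \xi'=\frac u{4H^2}\,,\qquad \Gamma=\frac{\rho'+4\rho}{HFK}\,.\label{recon}
\end{equation}
As $\phi'<0$, these are smooth functions of $\phi$. Equations (\ref{F1}), (\ref{F2}) and the fluid equation hold by construction, and Eq.~(\ref{F3}) follows from the Bianchi identity.

Fix $w_\mathrm{eff}\in(-1/3,w_c)$, so that $\epsilon_\mathrm R=\frac32(1+w_\mathrm{eff})$ lies in $(1,\epsilon_c)$, and fix any duration $N_\mathrm{re}>0$. We follow the inflationary solution up to `f', where $D=1/2$, and attach three stages.

\emph{Stage 1: constant EoS.} For $N_\mathrm{re}$ e-folds we take $\epsilon=\epsilon_\mathrm R$, $\Omega=0$ and constant $K$. If $\epsilon_\mathrm R<11/3$, that is $w_\mathrm{eff}<13/9$, we choose $K=(1+3\epsilon_\mathrm R)/2<6$. Equation (\ref{Ray}) then keeps $D=1/2$, and
\begin{equation}
c_T^2=\frac{1+\epsilon_\mathrm R}2>0\,,\qquad c_s^2=\frac{15(1+\epsilon_\mathrm R)}{14+24\epsilon_\mathrm R}>0\,.
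\end{equation}
In this case Eq.~(\ref{recon}) returns the functions (\ref{rehpot}) with $\phi_0=\sqrt{1+3\epsilon_\mathrm R}/\epsilon_\mathrm R$, up to an irrelevant constant in $\xi$.

If $11/3\le\epsilon_\mathrm R<\epsilon_c$, we write Eq.~(\ref{Ray}) as
\begin{equation}
D'=(\epsilon_\mathrm R-1)(1-D)(D_\mathrm R-D)\,,\qquad D_\mathrm R=\frac{2\epsilon_\mathrm R-K}{\epsilon_\mathrm R-1}\,.
\end{equation}
For $K=6$ one has $1/2\le D_\mathrm R<D_c$ and $c_T^2=2\epsilon_\mathrm R-5>0$. One also has $c_s^2>0$ on the whole interval $1/2\le D\le D_c$, since there $\epsilon_\mathrm R<\epsilon_c\le\frac32+2/D^2$. These properties persist for $K$ slightly below $6$, which we choose so that $V>0$. Then $D$ rises from $1/2$ towards $D_\mathrm R$, and the solution is healthy for any $N_\mathrm{re}$.

\emph{Stage 2: switching off the GB term.} We take $\epsilon=2$, $K=9/2$ and $\Omega=0$. Then
\begin{equation}
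c_T^2=\frac12\,,\qquad c_s^2=\frac{6-3D^2}{6+2D^2}>0\,,\qquad D'=-(1-D)\left(D+\frac12\right).
\end{equation}
Starting from $D_1<D_c$, the value $D=0$ is reached after $\frac23\ln[(1+2D_1)/(1-D_1)]<1.83$ e-folds.

\emph{Stage 3: decay into radiation.} We take $D=0$ and $K=4(1-\Omega)$. The function $\Omega$ vanishes near the start of this stage and then rises, as quickly as we like, with $1-\Omega\propto e^{-2N}$ at late times. Then $\epsilon=2$, $c_s=c_T=1$, $V=H^2(1-\Omega)>0$ and $\Gamma=3H\Omega'/K\ge0$. The field tends to a finite value $\phi_\infty$, near which $V\propto(\phi-\phi_\infty)^6$ and $\Gamma\propto(\phi-\phi_\infty)^2$. The coupling $\xi$ is constant, so the later universe obeys Einstein gravity, in agreement with GW170817.

It remains to smooth the three junctions. At each of them $\Omega=0$ and $D$ is continuous, while the pair $(K,D')$ jumps. At fixed $D$, Eqs.~(\ref{Ray}) and (\ref{speeds}) show that the conditions $0<K<6$, $c_T^2>0$ and $c_s^2>0$ amount to strict inequalities that are affine in $(K,D')$. They hold on both sides of the junction, and hence in a neighbourhood of the segment joining the two values. We interpolate $K$ and $D'$ with the same symmetric smooth step of width $\delta$. This leaves a mismatch $O(\delta^2)$ in $D$, which is removed by a correction $O(\delta)$ to $D'$. For small $\delta$ all the inequalities survive, and the later values of $\ln H$ change only by $O(\delta)$.

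We thus obtain a smooth healthy history with $V>0$, in which acceleration stops at the first junction. Since $N_\mathrm{re}$ is arbitrary, the average EoS between `f' and the end of Stage 2 can be brought as close to $w_c$ as we wish. Hence \emph{the constant $w_c$ in Eq.~(\ref{main}) cannot be lowered}. The limiting power law solution has $V=0$, $u=u_c$, $c_s=0$ and $c_T^2=1+2\sqrt2$.

\subsection*{Matching to the ACT data}

In these histories $a^2H$ is constant after Stage 1. The expansion is therefore the one assumed in the usual reheating parametrization, with a constant $w_\mathrm{eff}$ followed by $w=1/3$. We define $T_\mathrm{re}$ by $3H_\mathrm{re}^2=\pi^2g_\mathrm{re}T_\mathrm{re}^4/30$ at the end of Stage 1, with $g_\mathrm{re}=106.75$. Radiation can be made to dominate within two further e-folds, so $T_\mathrm{re}\ge1$~GeV is safely above the nucleosynthesis scale. Entropy conservation then gives the standard condition \cite{LL,DKW,OP25}
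\begin{equation}
N_\mathrm f-N_0=\frac{3w_\mathrm{eff}-1}4N_\mathrm{re}=\left(1-\frac2{\epsilon_\mathrm R}\right)\ell\,,\qquad N_0=61.6+\frac14\ln\frac{H_\mathrm i^4}{3H_\mathrm f^2}\,,\qquad \ell=\frac12\ln\frac{H_\mathrm f}{H_\mathrm{re}}\,.\label{match}
\end{equation}
On the family (\ref{xi}), Eq.~(\ref{obs}) gives $1.36\times10^{-11}<H_\mathrm i^2<3.19\times10^{-10}$. Since $\epsilon>0$ and $V\propto x^{-b/(1-b)}$, Eqs.~(\ref{small}) and (\ref{xf}) give
\[
1<\frac{H_\mathrm i^2}{H_\mathrm f^2}=\frac{v_\mathrm f}{v_\mathrm i}\left(\frac{x_\mathrm f}{x_\mathrm i}\right)^{b/(1-b)}<3\,.
\]
Consequently, for all $b\in(0,0.05]$,
\begin{equation}
55.0<N_0<56.2\,,\qquad 4.6\times10^{15}\,\mathrm{GeV}<(3H_\mathrm f^2)^{1/4}<1.4\times10^{16}\,\mathrm{GeV}\,.
\end{equation}
By Eq.~(\ref{Nrange}), the difference $N_\mathrm f-N_0$ exceeds $21$ for small $b$ and is below $-15$ at $b=0.05$.

Now consider the other side of Eq.~(\ref{match}). For $1\le T_\mathrm{re}/\mathrm{GeV}\le10^{15}$ we have $0<\ell<37$, and for $0\le w_\mathrm{eff}<w_c$ we have $-1/3\le1-2/\epsilon_\mathrm R<0.547$. The product then lies between $-12.4$ and $20.3$. For $-1/3<w_\mathrm{eff}<0$ and $10^{10}\le T_\mathrm{re}/\mathrm{GeV}\le10^{15}$ we have $0<\ell<14$, and the product lies between $-14$ and $0$. Both sides are continuous in $b$, so in each case Eq.~(\ref{match}) has a solution $b\in(0,0.05)$. The smoothing affects the matching by an arbitrarily small amount.

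Thus, with $\eta=1$ and a suitable $\lambda\in(-0.05,0)$, there is a healthy history with $n_s=0.9743$, $r<0.031$ and the observed amplitude whenever
\begin{equation}
\boxed{\ \begin{aligned}
0\le w_\mathrm{eff}&<1+\tfrac{2\sqrt2}3\,, & 1\ \mathrm{GeV}&\le T_\mathrm{re}\le10^{15}\ \mathrm{GeV}\,,\quad\text{or}\\
-\tfrac13<w_\mathrm{eff}&<0\,, & 10^{10}\ \mathrm{GeV}&\le T_\mathrm{re}\le10^{15}\ \mathrm{GeV}\,.
\end{aligned}\ }\label{window}
\end{equation}
The temperature ranges are sufficient conditions and have not been optimized. As a rough illustration, setting $N_\mathrm f\simeq N_\mathrm{sr}$ and $H_\mathrm f^2\simeq H_\mathrm i^2/2$, matter-like reheating at $T_\mathrm{re}=10^9$~GeV corresponds to $\lambda\simeq-0.016$, $N_\mathrm f\simeq51$ and $r\simeq0.007$. Table~\ref{Table} compares our results with the earlier window.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
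Reheating EoS parameter & Ref.~\cite{OP25} (fixed $\lambda$ and $\eta$) & This work\\
\hline\hline
$-\frac13<w_\mathrm{eff}<\frac13$ & excluded & healthy, fits ACT, attractor\\
\hline
$\frac13<w_\mathrm{eff}<1$ & allowed & healthy, fits ACT, attractor\\
\hline
$1<w_\mathrm{eff}<1+\frac{2\sqrt2}3$ & not considered & healthy, fits ACT, but repelling and $c_T>1$\\
\hline
$w_\mathrm{eff}>1+\frac{2\sqrt2}3$ & not considered & cannot be sustained for any $V\ge0$ and any $\xi$\\
\hline
\end{tabular}
\caption{Status of a reheating stage with constant EoS. The first three rows are existence statements, and the values $w_\mathrm{eff}=1/3$ and $1$ are also realized. The last row applies to all healthy solutions, in the sense of Eq.~(\ref{main}).}
\label{Table}
\end{table}

\section{Conclusion}

We have found the optimal upper limit, $w_c=1+2\sqrt2/3$, on a sustained reheating EoS in scalar-Einstein-GB gravity with a non-negative potential. It follows from the monotonicity of a single function, and it depends neither on the form of the potential and the coupling nor on any data set. Every decelerating EoS below $w_c$ occurs in a smooth history that is free of ghost and gradient instabilities and fits the ACT-DR6+Planck18+BAO values of $n_s$ and $r$. In the exponential model these data therefore relate $\lambda$ to $w_\mathrm{eff}$ and $T_\mathrm{re}$, but they do not exclude $w_\mathrm{eff}<1/3$. If one also demands an attracting power law stage, or $c_T\le1$, the limit falls to the Einstein value $w_\mathrm{eff}=1$.

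The existence result has three limitations. The CMB observables are evaluated at leading order in slow roll. The junctions and the decay width are designed rather than derived from particle physics, and histories with $w_\mathrm{eff}>1$ require tuning because they amplify deviations. Finally, we have not imposed the nucleosynthesis bound on the energy in primordial GWs, which raises the lowest admissible $T_\mathrm{re}$ for a stiff EoS \cite{FT}.

The bound also limits the GW signal itself. On a power law stage $F$ and $c_T$ are constant, so tensor modes obey the equation of Einstein gravity with $k$ replaced by $c_Tk$. Such a stage adds the usual amount $2(3w_\mathrm{eff}-1)/(3w_\mathrm{eff}+1)$ to the tilt of $\Omega_\mathrm{GW}$ \cite{FT}. By Eq.~(\ref{main}) this contribution is at most $\sqrt2$, compared with $1$ for kination. A larger contribution cannot come from healthy power law reheating in this class of theories.

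\end{document}
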